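\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CV}{\mathcal{C}_V}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title{The gradient percolation front: exact tail, extreme values and scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor tending to $1$, the probability that the front of gradient percolation on the triangular lattice reaches a given height. The formula holds at all heights between the characteristic length $N^{4/7}$ and the edge of the strip, and it yields a Gumbel law for the highest point of the front. We also show that the front scaled by $N^{4/7}$ converges as a curve along the full sequence. Over a unit interval, the limiting curve reaches height $u$ with a probability asymptotic to $c_0 u^{2/3} e^{-\kappa u^{7/3}}$.
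\end{abstract}

\section{Introduction}

Site percolation on the triangular lattice with parameter $p$ looks critical up to a length of about $|p-1/2|^{-4/3}$ \cite{Ke2, Sm, SW}. When the parameter varies in space, this length competes with the distance to the critical region. The simplest example is gradient percolation, proposed by Sapoval, Rosso and Gouyet \cite{SRG} as a model of diffusion fronts. The sites of row $y \in [-N,N]$ are black with probability $p(y) = \frac12 - \frac{y}{2N}$, and the \emph{front} separates the black cluster of the bottom row from the white cluster of the top row.

Nolin \cite{N1} proved that the front has width $N^{4/7+o(1)}$. In \cite{N3} he introduced a characteristic length for the model. Measured in this unit, the front reaches height $u \geq 1$ over an interval of length $t \geq 1$ with probability at most
\begin{equation} \label{old}
C \Big( \frac tu + \frac ut \Big) e^{-c u^{\alpha}}
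\end{equation}
for some $\alpha>0$, and the rescaled fronts have non-trivial subsequential limits.

Much has been learned since. Garban, Pete and Schramm \cite{GPS} constructed the scaling limits of near-critical and of gradient percolation in the space of crossed quads, and indicated that the front should be a function of the limit. For a constant near-critical parameter, Yao \cite{Y} recently proved that interfaces converge as curves. The arm estimates of Du, Gao, Li and Zhuang \cite{DGLZ} show that Nolin's length is of order $N^{4/7}$ exactly. Inserted in the proof of Eq.(\ref{old}), they give $\alpha=7/3$, with an unspecified constant $c$. Finer estimates of subcritical connection probabilities belong to Ornstein--Zernike theory. They are available for a constant parameter, either fixed \cite{CCC} or, by work of D'Alimonte and Manolescu on the square lattice \cite{DM}, close to criticality.

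Our aim is to replace the bound (\ref{old}) by an asymptotic equality, and subsequential limits by a limit. For a constant parameter $p<1/2$, crossings of a strip of $n$ rows occur at a rate $\sim A(p) e^{-m(p) n}$ per unit length (Proposition \ref{homog}). Let $H_N(\ell)$ be the maximal height of the front over $\ell$ columns. Our main result, Theorem \ref{main}, states that for some numbers $\theta_N \asymp N^{-2/7}$,
\begin{equation} \label{intro_main}
-\log \PP\big(H_N(\ell) < h\big) = \big(1+O(u^{-3/4})\big)\, \ell\, \theta_N \sqrt{A(p(h))}\; e^{-\sum_{y=1}^h m(p(y))}
\end{equation}
for all $\ell \geq N^{4/7}$ and all $h = u N^{4/7} < N$ with $u$ larger than a universal constant. It follows that when $\ell_N/N^{4/7} \to \infty$ and $\log \ell_N = o(N)$,
$$H_N(\ell_N) \sim N^{4/7} \big( \kappa^{-1} \log (\ell_N/N^{4/7}) \big)^{3/7}$$
in probability, with Gumbel fluctuations (Corollary \ref{gumbel}). We then prove that the front scaled by $N^{4/7}$ converges in law as a curve (Theorem \ref{conv}). The maximal height $H(t)$ of the limit over an interval of length $t \geq 1$ satisfies
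$$-\log \PP\big(H(t)<u\big) = \big(1+O(u^{-3/4})\big)\, c_0\, t\, u^{2/3} e^{-\kappa u^{7/3}}$$
(Theorem \ref{tail}). The constants $\kappa, c_0 \in (0,\infty)$ are obtained as limits, and we do not compute them.

A black path reaching height $u N^{4/7}$ travels through about $u^{7/3}$ correlation lengths, each with its own parameter, and the errors made on all of them must add up to $o(1)$. We first show that the cost of a few additional rows depends only on the last rows crossed. This uses the classical contraction property of positive kernels, in the spirit of Kesten's construction of the incipient infinite cluster \cite{Ke1}. We then observe that turning a block of rows upside down does not change its crossing rate, so that the gradient affects this rate only at second order. Second-order errors are summable, and the first-order terms telescope into the square root in Eq.(\ref{intro_main}), as in a WKB approximation.

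\section{Sharp localization for gradient percolation}

\subsection{Percolation background}

We use coordinates $(x,y)$ in the basis $(1,e^{i\pi/3})$, and call $x$ the column and $y$ the row of a site. In this section, intervals consist of integers. We write $S_r(v) = v+[-r,r]^2$, and $\CV(\cdot)$ is the event that a parallelogram has a vertical black crossing. Paths, clusters and connections are black unless stated otherwise. The \emph{width} of a set is the largest difference between two of its columns. The letters $c, C$ denote positive universal constants that may change from line to line, and the constants in $O(\cdot)$ and $\asymp$ are universal.

Besides the FKG and BK inequalities, we use the following facts about product measures. The first three are the standard near-critical estimates \cite{Ke2, N2, SW}, combined with the fact that the critical four-arm probability up to distance $n$ is asymptotic to a constant times $n^{-5/4}$ \cite[Theorem 1.3]{DGLZ}.

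\begin{enumerate}[(P1)]
\item (Russo--Seymour--Welsh.) Let $\delta \leq 1/4$ and $k \geq 1$. A $kn \times n$ parallelogram with $n \leq k\delta^{-4/3}$, in which all parameters are at least $1/2-\delta$, is crossed the long way with probability at least $c(k)>0$.

\item If all parameters are at most $1/2-\delta$, a box of radius $\delta^{-4/3}$ is connected to distance $r$ with probability at most $C \exp(-c r \delta^{4/3})$.

\item Let $\delta \leq 1/4$ and $1 \leq r \leq r' \leq \lceil \delta^{-4/3} \rceil$, and let all parameters lie in $[1/2-\delta,1/2]$. Four arms of alternating colors cross $S_{r'} \setminus S_r$ with probability at most $C(r/r')^{5/4}$. A black arm crosses it inside a half-plane with probability at most $C(r/r')^{3/10}$ (the half-plane exponent being $1/3$).

\item Fix finitely many polygonal quads. The joint law of their crossing events converges in two situations: for a constant parameter $p \uparrow 1/2$, when the quads are dilated by $(1/2-p)^{-4/3}$, and for gradient percolation with $N \to \infty$, when they are dilated by $N^{4/7}$. Moving the boundary of a quad by $o(1)$ before dilating changes its crossing event with probability $o(1)$.
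\end{enumerate}
Property (P4) is \cite[Theorems 1.4 and 13.2]{GPS}, together with the continuity of crossing events \cite[Lemmas 5.1 and A.1]{SS}. The normalization in \cite{GPS} involves the four-arm probability, which \cite{DGLZ} allows us to replace by a pure power.

\subsection{Gradient percolation: setup}

We work in the strip $\ZZ \times [-N,N]$ with the parameter $p(y) = \frac12-\frac y{2N}$, and we set $\sigma = N^{4/7}$. Let $H_N(\ell)$ be the highest row of a site in columns $[1,\ell]$ that is connected to row $-N$. In each column the highest such site touches the front, and every black site touching the front is connected to row $-N$. So $H_N(\ell)$ is the maximal height of the front over these columns.

We use three results of \cite{N3} (Lemma 6 and Propositions 5 and 9). They are stated there with a length comparable to $\sigma$, and only its order of magnitude matters.
\begin{enumerate}[(G1)]
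\item $\PP(\CV([1,\sigma] \times [-N,0])) \geq c$.
\item With probability at least $1-Ce^{-c\ell/\sigma}$, the interface across $[1,\ell] \times [-N,N]$ is unique. That is, every horizontal black crossing of this parallelogram is connected to row $-N$ inside it.
\item The laws of the fronts scaled by $\sigma$ are relatively compact, for the topology recalled in Section \ref{existence}.
\end{enumerate}

\subsection{Crossing rates}

Let $I=[a,b]$ be an interval of rows, and let the sites of row $y$ be black with probability $q_y$, where $q_b<1$. Set
\begin{align*}
V_\ell(I) &= \PP\big(\CV([1,\ell] \times I)\big),\\
U_\ell(I) &= \PP\big([1,\ell] \times \{b\} \text{ is connected to row $a$ in } \ZZ \times I\big).
\end{align*}
As functions of $\ell$, $-\log(1-V_\ell)$ is superadditive by independence, and $-\log(1-U_\ell)$ is subadditive by FKG. Since $V_\ell \leq U_\ell$, the \emph{crossing rate}
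$$\lambda(I) = \lim_{\ell \to \infty} -\frac1\ell \log(1-V_\ell(I))$$
exists, and for every $\ell$,
\begin{equation} \label{sandwich}
V_\ell(I) \leq \ell \lambda(I) \leq -\log(1-U_\ell(I)).
\end{equation}

Our estimates depend on a number $\delta \in (0,\frac14] \cup \{\frac12\}$ and on an integer $M \geq M_0$, where $M_0$ is a large universal constant. We put $L = \lceil \delta^{-4/3} \rceil$ if $\delta \leq \frac14$, and $L=1$ if $\delta=\frac12$. We also put
$$K = \lceil (\log M)^2 \rceil, \quad T=K^9, \quad W=K^2L, \quad w=M^3L, \quad \pi(I)=U_L(I),$$
with $\pi(\emptyset)=1$. Note that $U_\ell \leq \lceil \ell/L \rceil \pi$, and that $M^Ce^{-cK}$ decays faster than any power of $M$.

\begin{definition} \label{adm}
A row $y$ is \emph{regular} if $\max(\frac12-\delta, M^{-2}) \leq q_y \leq \frac12-\frac\delta8$, and an interval is regular if all its rows are. An interval $I$ is \emph{admissible} in the following two cases.
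\begin{enumerate}[(a)]
\item $I$ is regular and $KL \leq |I| \leq ML$.
\item $q_y=p(y)$ and $I=[-N,b]$, where $h/3 \leq b \leq h$ for an integer $h<N$, and the parameters are $\delta=h/2N$ if $h \leq N/2$, $\delta=1/2$ otherwise, and $M=\lceil h/L \rceil$.
\end{enumerate}
\end{definition}
In case (b), the rows of $[h/4,h]$ are regular and $M \asymp (h/\sigma)^{7/3}$. In particular $\sigma \leq h \leq ML$.

By (P2), in a strip where all parameters are at most $\frac12-\frac\delta8$,
\begin{equation} \label{wide}
\PP(\text{a cluster of width} \geq r \text{ meets a given box of side } M^9L) \leq M^C e^{-cr/L}.
\end{equation}

\begin{lemma} \label{apriori}
\begin{enumerate}[(i)]
\item Let $I'$ lie immediately below $I$, with $q_y \geq \max(\frac12-\delta,M^{-2})$ on $I' \cup I$. Then $\pi(I) \geq V_L(I) \geq M^{-C(1+|I|/L)}$, and for $\ell \geq L$,
$$\pi(I') V_\ell(I) \leq C (\ell/L)^2 \pi(I' \cup I).$$
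\item If $I$ is regular, then $\pi(I) \leq Ce^{-c|I|/L}$, and $V_\ell(I) \geq \pi(I)/2$ for all $\ell \geq C(L+|I|)\log M$.
\item If $I$ is admissible, then $M^{-CM} \leq \pi(I) \leq Ce^{-cK}$.
\item Let $I$ be admissible, and let $J \subseteq I$ be an interval such that $[\min J,\max I]$ is regular. If the event $E$ does not depend on the rows of $I \setminus J$, then for $R \leq M^9L$,
$$\PP\big(\CV([1,R] \times I) \cap E\big) \leq M^C \pi(I)\, \PP(E)/\pi(J).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound on $V_L$ follows from (P1) and FKG if $L>1$, and from making one column black if $L=1$.

Cover the bottom side of $[1,\ell] \times I$ by $\lceil \ell/L \rceil$ segments of $L$ sites. For one of them, a crossing starts there with probability at least $V_\ell(I)/\lceil \ell/L \rceil$. The segment just below it is connected to row $\min I'$ in $\ZZ \times I'$ with probability $\pi(I')$. If $L=1$, these two paths are adjacent. If $L>1$, pick a site $v$ of the first segment and give parameter $1/2$ to the rows outside $I' \cup I$. Require also a circuit in $S_{3L}(v) \setminus S_{2L}(v)$ and a vertical crossing of $v+[-L,L] \times [-3L,3L]$, which costs a constant factor by (P1) and FKG. The circuit is then connected to each extreme row of $I' \cup I$: by the last crossing if this row meets $S_{3L}(v)$, and by one of the two paths otherwise. In all cases we get a crossing of $\ZZ \times (I' \cup I)$ whose upper end lies in columns $[-4L,\ell+4L]$. This has probability at most $C(\ell/L)\pi(I' \cup I)$.

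(ii) The first bound is (P2). Next, a path from the central $L$ sites of the top side of $[1,\ell] \times I$ reaches a lateral side with probability at most $Ce^{-c\ell/L}$. By (i), this is at most $\pi(I)/2$ for the stated values of $\ell$.

(iii) For the upper bound, apply (ii) to the top $KL$ rows. The lower bound is (i) in case (a). In case (b), (G1) gives $\pi([-N,0]) \geq c/M$, and we apply (i) to $[-N,0]$ and $[1,b]$ with $\ell=L$.

(iv) Let $I_1$ and $I_2$ be the parts of $I$ below and above $J$. By independence, the probability is at most $M^{18}\pi(I_1)\PP(E)\pi(I_2)$. Two applications of (i) and (ii) with $\ell=M^2L$ give $\pi(I_1)\pi(J)\pi(I_2) \leq M^C\pi(I)$.
\end{proof}

\begin{lemma} \label{rate}
If $I$ is admissible and $M^7L \leq R \leq M^8L$, then $U_R(I)$ and $V_R(I)$ are both equal to $R\lambda(I)(1+O(M^{-3}))$. In particular, $\frac12 M^{-7}\pi(I) \leq L\lambda(I) \leq 2\pi(I)$.
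\end{lemma}

\begin{proof}
For $L \leq \ell \leq M^8L$, we have $U_\ell \leq V_{\ell+2w}+Ce^{-cM^2}$. In case (a) this follows from Eq.(\ref{wide}). In case (b), a path from columns $[1,\ell]$ that leaves columns $[1-w,\ell+w]$ first crosses one of two sub-strips of $w \geq M^2\sigma$ columns, and (G2) connects it to row $-N$ inside that sub-strip.

By Lemma \ref{apriori}(iii), it follows that $U_\ell \leq (1+M^{-3})V_{\ell+2w}$, and also that $U_\ell \leq M^{-3}$. We conclude with Eq.(\ref{sandwich}), taking $\ell=R$ and $\ell=R-2w$.
\end{proof}

\subsection{Regularity and asymptotic behavior of $\lambda$}

\subsubsection*{Factorization}

\begin{proposition} \label{factor}
Let $a \leq a' \leq b \leq b'$, with $[a',b']$ regular and $|[a',b]| \geq TL$. If the four intervals below are admissible, then
$$\frac{\lambda([a,b'])}{\lambda([a,b])} = \frac{\lambda([a',b'])}{\lambda([a',b])} \big(1+O(M^{-3})\big).$$
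\end{proposition}

\begin{proof}
Let $k=K^7$ and $R=M^7L$. Starting at row $a'$, stack intervals $B_0,G_0,G_0',B_1,G_1,G'_1,\ldots,B_k$, where each $B_j$ has $KL$ rows, and each $G_j$ and $G'_j$ has $4L$ rows. They fit in $[a',b]$. Put $J_j=B_j \cup G_j \cup G'_j \cup B_{j+1}$. We identify an interval with the corresponding horizontal strip. A \emph{crossing cluster} of $B_j$ is a cluster of this strip that meets both its extreme rows. It is a.s. finite, and its \emph{anchor} is the column of its leftmost site on the top row.

Let $I$ be one of the four intervals. We call $(x_0,\ldots,x_k) \in \ZZ^{k+1}$ a \emph{chain} if $|x_{j+1}-x_j| \leq 3W$ for all $j$ and the following conditions hold.
\begin{enumerate}
\item Each $x_j$ is the anchor of a crossing cluster $\KK_j$ of $B_j$, and $B_j$ has no other anchor within distance $2R$ of $x_j$.
\item For $j<k$, $\KK_j$ is connected in $B_j \cup G_j$ to $[x_j-W,x_j+W] \times \{\max G_j\}$; $\KK_{j+1}$ is connected in $G'_j \cup B_{j+1}$ to $[x_{j+1}-W,x_{j+1}+W] \times \{\min G'_j\}$; and $\KK_j$ is connected to $\KK_{j+1}$ in $J_j$.
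\item $\KK_0$ is connected to row $\min I$ in $[\min I,\max B_0]$, and $\KK_k$ is connected to $[x_k-w,x_k+w] \times \{\max I\}$ in $[\min B_k,\max I]$.
\end{enumerate}
Let $Y(I)$ be the expected number of chains with $x_0=0$.

\medskip
\emph{Step 1: $Y(I)=\lambda(I)(1+O(M^{-3}))$.} By condition 1, at most one chain starts in a given interval of $2R$ integers. A chain yields a crossing of $I$, and $6kW \leq w$, so
$$R\,Y(I) \leq U_{R+3w}(I).$$
For the converse, consider the following events.
\begin{itemize}
\item $B_j$ has two anchors in $[-4R,4R]$. By BK, the probability is at most $M^C\pi(B_j)^2 \leq M^Ce^{-cK}\pi(B_j)$.
\item A cluster of $J_j$ of width at least $W$ meets columns $[1,R]$. By Eq.(\ref{wide}) and Lemma \ref{apriori}(i), the probability is at most $M^Ce^{-cK^2} \leq e^{-K}\pi(J_j)$.
\item A cluster of $J=[a',\max I]$ of width at least $w$ meets columns $[1,R]$. In the same way, the probability is at most $M^Ce^{-cM^3} \leq e^{-K}\pi(J)$.
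\end{itemize}
Suppose that none of them occurs, for any $j$, and that a path crosses $[1,R] \times I$ from bottom to top. All its sub-paths crossing $B_j$ then lie in a single crossing cluster $\KK_j$. Its anchor $x_j$ lies in $[1-W,R+W]$ and satisfies condition 1. A sub-path crossing $J_j$ starts in $\KK_j$ and ends in $\KK_{j+1}$, which gives condition 2 and $|x_{j+1}-x_j| \leq W$. The part of the path before its first visit to row $\max B_0$, and the part after its last visit to row $\min B_k$, give condition 3. By Lemma \ref{apriori}(iv),
$$V_R(I) \leq (R+2W)Y(I)+M^Ce^{-cK}\pi(I).$$
The claim now follows from Lemma \ref{rate}.

\medskip
\emph{Step 2: a product of kernels.} Let $\xi_j$ range over the configurations of $B_j$ that satisfy condition 1 with $x_j=0$, and let $d\xi_j$ be the restriction of the product measure to this set. Given the configurations in all the $B_j$, the $k$ instances of condition 2 and the two halves of condition 3 are independent. By translation invariance,
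\begin{equation} \label{product}
Y(I)=\int \phi(\xi_0)\, Q_0(\xi_0,\xi_1) \cdots Q_{k-1}(\xi_{k-1},\xi_k)\, \psi(\xi_k)\, d\xi_0 \cdots d\xi_k.
\end{equation}
Here $\phi \geq 0$ depends on $I$ only through $\min I$, and $\psi \geq 0$ only through $\max I$. The kernel $Q_j(\xi,\xi')$ does not depend on $I$. It is the sum, over $|x| \leq 3W$, of the conditional probability of condition 2 when $B_j$ carries $\xi$ and $B_{j+1}$ carries $\xi'$ shifted by $x$.

Let $s_j(\xi)$ and $s'_j(\xi')$ be the conditional probabilities of the first and second connections in condition 2. We claim that, with $\beta=cK^{-6}$,
\begin{equation} \label{doeblin}
\beta \cdot 7W s_j(\xi)s'_j(\xi') \leq Q_j(\xi,\xi') \leq 7W s_j(\xi)s'_j(\xi').
\end{equation}
The upper bound holds by independence. For the lower bound, cut each of the two targets into at most $3K^2$ segments of at most $L$ sites. Some segment of the first target is reached with conditional probability at least $s_j(\xi)/(3K^2)$, and some segment of the second with conditional probability at least $s'_j(\xi')/(3K^2)$. If $L=1$, one shift $x$ makes them adjacent. If $L>1$, at least $L$ shifts put both in a box $S_{2L}(v)$, with $v$ on row $\max G_j$. The annulus $S_{3L}(v) \setminus S_{2L}(v)$ lies in $G_j \cup G'_j$, and a circuit in it connects the two paths. By (P1) and FKG, $Q_j \geq cLK^{-4}s_js'_j$, as claimed.

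\medskip
\emph{Step 3: contraction.} Let $\phi_0$ and $\phi'_0$ be the functions $\phi$ for $\min I=a$ and for $\min I=a'$. Put $\phi_{j+1}(\xi')=\int \phi_j(\xi)Q_j(\xi,\xi')\,d\xi$, and define $\phi'_{j+1}$ likewise. Since $Y>0$, Eq.(\ref{doeblin}) shows that both functions are positive exactly on $\{s'_j>0\}$. On this set, let $r_{j+1}=\phi'_{j+1}/\phi_{j+1}$. Eq.(\ref{doeblin}) gives $\sup r_1 \leq \beta^{-2}\inf r_1$.

For $j \geq 1$, $r_{j+1}(\xi')$ is the mean of $r_j$ under the probability measure proportional to $\phi_j(\xi)Q_j(\xi,\xi')\,d\xi$. For every $\xi'$, this measure is at least $\beta$ times the probability measure proportional to $\phi_j(\xi)s_j(\xi)\,d\xi$. So $\inf r_j$ does not decrease with $j$, while $\sup r_j-\inf r_j$ shrinks by a factor $1-\beta$ at each step. Hence
$$\sup r_k/\inf r_k \leq 1+\beta^{-2}(1-\beta)^{k-1} \leq 1+Ce^{-cK}.$$
By Eq.(\ref{product}), both $Y([a',b])/Y([a,b])$ and $Y([a',b'])/Y([a,b'])$ are means of $r_k$. Step 1 completes the proof.
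\end{proof}

\subsubsection*{Constant parameter}

We write $\lambda_p(n)$ for the crossing rate of $n$ rows with parameter $p$. The next statement is of Ornstein--Zernike type (compare \cite{CCC, DM}), and we need its uniform error term. Its last part is an exchange of limits of the kind used in \cite{DC}.

\begin{proposition} \label{homog}
For each $p \in (0,1/2)$, there are $m(p), A(p) \in (0,\infty)$ such that $\lambda_p(n) \sim A(p)e^{-m(p)n}$ as $n \to \infty$. If rows of parameter $p$ are regular, then
\begin{equation} \label{oz}
\log \lambda_p(n) = \log A(p)-m(p)n+O(M^{-3}) \quad \text{for all } n \geq TL.
\end{equation}
There are $\kappa, A_0 \in (0,\infty)$ such that, as $p \uparrow 1/2$,
\begin{equation} \label{amplitudes}
m(p) \sim \tfrac73 \kappa\, (1-2p)^{4/3}, \qquad A(p) \sim A_0 (1-2p)^{4/3}.
\end{equation}
\end{proposition}

\begin{proof}
Every $p \in (0,1/2)$ is regular for some $\delta$ and $M$. Write $g=\log \lambda_p$ and $n_j=2^jTL$. Let $g_j$ be the affine function that agrees with $g$ at $n_j$ and $2n_j$, and let $e(i)=(g-g_j)(n_j+i)$. Proposition \ref{factor}, with $2^jM$ in place of $M$, gives
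$$|e(i+i')-e(i)-e(i')| \leq \epsilon_j := C(2^jM)^{-3} \quad \text{for } i,i' \geq 0,\ i+i' \leq 3n_j.$$
Let $|e|$ attain its maximum $e_*$ over $[0,n_j]$ at $i$. Since $e(n_j)=0$, we have $2e_* \leq |e(2i)|+\epsilon_j \leq e_*+2\epsilon_j$. Therefore $|g-g_j| \leq 4\epsilon_j$ on $[n_j,4n_j]$. The affine function $g_{j+1}-g_j$ is then $O(\epsilon_j)$ on $[2n_j,4n_j]$, and hence on $[0,4n_j]$. So $g_j$ converges to an affine function, which is within $O(\epsilon_j)$ of $g$ on $[n_j,4n_j]$. This defines $A$ and $m$ and proves Eq.(\ref{oz}). By Eq.(\ref{sandwich}) and Lemma \ref{apriori}(ii), $m(p) \geq c/L$.

Now take $\delta=1/2-p$, fix $M$, and let $p \uparrow 1/2$. For $n=TL$ and $n=2TL$, Lemma \ref{rate} and Eq.(\ref{oz}) give
$$\log V_{M^7L}([1,n]) = \log\big(M^7LA(p)\big)-m(p)n+O(M^{-3}).$$
The left-hand side has a finite limit, by (P4) and (P1). So $Lm(p)$ and $\log(LA(p))$ stay bounded, and their upper and lower limits differ by $O(M^{-3})$. As $M$ is arbitrary, both converge.
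\end{proof}

\subsubsection*{Smoothness}

The proof of the next lemma is a second-order version of Kesten's count of pivotal sites \cite{Ke2}.

\begin{lemma} \label{smooth}
Let $I$ be regular, with $TL \leq |I| \leq 4TL$, and let $\ell=T^2L$. Set $\Delta=\delta$ if $\delta \leq 1/4$, and $\Delta=\min_{y \in I}q_y$ otherwise. The function
$$\Phi=\log\frac{V_{2\ell}(I)-V_\ell(I)}{\ell}$$
of $(q_y)_{y \in I}$ is unchanged when the order of the rows is reversed, and
$$\log \lambda(I)=\Phi+O(M^{-3}), \qquad \sum_{y,y' \in I}\Big|\frac{\partial^2\Phi}{\partial q_y\partial q_{y'}}\Big| \leq T^C\Delta^{-2}.$$
\end{lemma}

\begin{proof}
The symmetry comes from rotating the parallelograms by a half-turn. Write $F=V_{2\ell}-V_\ell$ and $\pi=\pi(I)$. Let $k=M^7$, and cut $[1,k\ell] \times I$ into $k$ cells of $\ell$ columns. Suppose that this parallelogram contains neither two disjoint vertical crossings nor a cluster of width at least $\ell$. Then the indicator that it is crossed equals the number of crossed unions of two adjacent cells, minus the number of crossed cells other than the first and the last. The exceptional event has probability at most $M^C(\pi^2+e^{-cT^2}) \leq M^Ce^{-cT}\pi$. Taking expectations,
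$$V_{k\ell}=(k-1)V_{2\ell}-(k-2)V_\ell+O(\pi)=kF+O(T^2\pi).$$
We have $\ell\lambda \geq V_\ell \geq \pi/2$ by Lemma \ref{apriori}(ii). So Lemma \ref{rate} gives $F=\ell\lambda(1+O(M^{-3}))$, and $F \geq \pi/4$.

Let $V$ be $V_\ell$ or $V_{2\ell}$, and let $\partial_v$ be the derivative with respect to the parameter of the site $v$. Since $\partial_v^2V=0$, it remains to prove that
\begin{equation} \label{derivatives}
\sum_v|\partial_vV| \leq T^C\pi/\Delta, \qquad \sum_{v \neq v'}|\partial_v\partial_{v'}V| \leq T^C\pi/\Delta^2.
\end{equation}
If $L=1$, there are at most $8T^3$ sites and $V \leq 2T^2\pi$. Each derivative is bounded by the probability of a crossing when the sites concerned are made black. This is at most $V/\Delta$ for one site and $V/\Delta^2$ for two, which proves Eq.(\ref{derivatives}).

Assume now $\delta \leq 1/4$. Let $d_v \geq 1$ be the distance, in the sup norm, from $v$ to the complement of the parallelogram, and put $\chi_v(r)=r^{3/10}\min(r,d_v)^{19/20}$. Suppose that the crossing event can be switched by changing colors in $S_r(v)$, and let $1 \leq r \leq r' \leq L$. If $r<d_v$, there are four alternating arms around $v$ from radius $r$ to radius $\min(d_v,r')$. If $d_v<r'$, there is a black arm inside the parallelogram from radius $\max(r,d_v)$ to radius $r'$. (Radii are understood up to one unit.) Call this arm event $E_v(r,r')$. By (P3),
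$$\PP(E_v(r,r')) \leq C\chi_v(r)/\chi_v(r').$$

Let $v$ and $v'$ be at distance $r \geq 1$, and put $r_0=\min(r,L)$. Then $\partial_v\partial_{v'}V$ is the expectation of the second difference of the crossing indicator at $v$ and $v'$, which belongs to $\{-1,0,1\}$. If it is non-zero, each of the two sites is pivotal for some color of the other. Hence $E_v(1,r_0/3)$, $E_{v'}(1,r_0/3)$ and $E_v(2r,L)$ occur, where events with an empty annulus are omitted. Moreover, if we delete all rows within distance $L$ of $v$ or $v'$, each of the remaining parallelograms (there are at most three) is crossed. All these events depend on disjoint sets of sites. The deleted rows form at most two intervals $J$, and $\pi(J) \geq c$ for each by (P1). So by Lemma \ref{apriori}(i) and (ii), the remaining parallelograms are all crossed with probability at most $T^C\pi$. We obtain
$$|\partial_v\partial_{v'}V| \leq \frac{T^C\pi}{\chi_v(L)\chi_{v'}(r_0)}, \quad \text{and likewise} \quad |\partial_vV| \leq \frac{T^C\pi}{\chi_v(L)}.$$
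A box of radius $r$ contains at most $Cr$ sites with a given value of $d_v$. The sum of $1/\chi_v(r)$ over such a box is therefore at most $Cr^{7/10}\sum_{d \leq r}d^{-19/20} \leq Cr^{3/4}$. We sum over $v'$ in dyadic annuli around $v$ up to radius $L$, and otherwise cover the parallelogram by $CT^3$ boxes of radius $L$. Since $L^{3/4} \leq 2/\delta$, Eq.(\ref{derivatives}) follows.
\end{proof}

Very close to the edge of the strip $\Delta$ is too small, and we count paths instead.

\begin{lemma} \label{dilute}
Let $\delta=1/2$, and let $I$ be regular with $T \leq n=|I| \leq 4T$ and $\bar q=\max_Iq_y \leq M^{-1/2}$. Then $\lambda(I)=2^{n-1}\big(\prod_{y \in I}q_y\big)(1+O(T\bar q))$.
\end{lemma}

\begin{proof}
Write $\Pi=\prod_Iq_y$. Consider a self-avoiding crossing with $n+j$ sites that starts at a given site of the top row. Exactly $n-1$ of its steps enter a row for the first time. So there are at most $\binom{n-1+j}{j}2^{n-1}6^j \leq 2^{n-1}(6n)^j$ such paths, and each is black with probability at most $\bar q^j\Pi$. Summing over $j$ bounds $U_1(I)$, and Eq.(\ref{sandwich}) gives the upper bound.

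For $\ell=M^2$, the parallelogram $[1,\ell] \times I$ contains at least $(\ell-n)2^{n-1}$ paths with one site in each row. Given one of them, at most $(2n)^j$ others differ from it in exactly $j<n$ rows, and at most $\ell2^n$ differ from it in all rows. By the Bonferroni inequality,
$$\ell\lambda(I) \geq V_\ell(I) \geq (\ell-n)2^{n-1}\Pi\Big(1-\sum_{j \geq 1}(2n\bar q)^j-\ell(2\bar q)^n\Big).$$
This gives the lower bound, because $1/\ell \leq \bar q$.
\end{proof}

\subsection{Macroscopic properties of the front}

\subsubsection*{Localization}

\begin{theorem} \label{main}
There exist a universal constant $u_0$ and numbers $\theta_N \asymp N^{-2/7}$ with the following property. Set
$$\rho_N(h)=\theta_N\sqrt{A(p(h))}\,\exp\Big(-\sum_{y=1}^hm(p(y))\Big).$$
For all integers $N$, $\ell=tN^{4/7} \geq 1$ and $h=uN^{4/7}<N$ with $u \geq u_0$,
$$-\log\PP\big(H_N(\ell)<h\big)=\ell\rho_N(h)\Big(1+O\Big(u^{-3/4}+\frac1{tu}\Big)\Big).$$
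\end{theorem}

\begin{proof}
Given $h$, choose $\delta$ and $M$ as in Definition \ref{adm}(b), so that $M \asymp u^{7/3}$. Write $\alpha(y)=\log A(p(y))$ and $\mu(y)=m(p(y))$ for real $y \in (0,N)$, and let
$$\Theta(b)=\log\lambda([-N,b])-\frac12\alpha(b)+\sum_{y=1}^b\mu(y).$$
We show that $\Theta$ is almost constant, and then relate $\lambda$ to $H_N$.

\medskip
\emph{Step 1: one increment of $\Theta$.} Let $TL \leq n \leq 2TL$ and $[b-n,b+n] \subseteq [h/3,h]$. By Proposition \ref{factor},
\begin{equation} \label{increment}
\log\frac{\lambda([-N,b+n])}{\lambda([-N,b])}=\log\lambda((b-n,b+n])-\log\lambda((b-n,b])+O(M^{-3}).
\end{equation}
Let $\Delta=\delta$ if $h \leq N/2$, and $\Delta=p(b+n)$ otherwise. Put $\eta=T^C(L/N\Delta)^2$, which is larger than $M^{-3}$.

On each of the two blocks on the right of Eq.(\ref{increment}), the parameter is its value at the midpoint plus an antisymmetric term of size at most $n/N$. Multiply this term by $s \in [-1,1]$. By Lemma \ref{smooth}, $\Phi$ becomes an even function of $s$ with second derivative $O(\eta)$. We may thus replace the parameter by its midpoint value, with an error $O(\eta)$. With $z=b+\frac12$, Eq.(\ref{oz}) shows that the right-hand side of Eq.(\ref{increment}) equals
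\begin{equation} \label{midpoint}
\alpha(z)-2n\mu(z)-\alpha(z-n/2)+n\mu(z-n/2)+O(\eta).
\end{equation}
Again by Eq.(\ref{oz}), up to errors $O(M^{-3})$,
\begin{equation} \label{recover}
\alpha(y)=\log\frac{\lambda_{p(y)}(n)^2}{\lambda_{p(y)}(2n)}, \qquad n\mu(y)=\log\frac{\lambda_{p(y)}(n)}{\lambda_{p(y)}(2n)}.
\end{equation}
Lemma \ref{smooth} and Taylor's formula then show that $\alpha$ and $n\mu$ are within $O(\eta)$ of affine functions for $|y-b| \leq n$. For affine functions, the main term in Eq.(\ref{midpoint}) is exactly
$$\frac12\big(\alpha(b+n)-\alpha(b)\big)-\sum_{y=b+1}^{b+n}\mu(y).$$
Hence $\Theta(b+n)-\Theta(b)=O(\eta)$, that is,
\begin{equation} \label{step}
|\Theta(b+n)-\Theta(b)| \leq
\begin{cases}
T^CM^{-2} & \text{if } h \leq N/2,\\
T^C(N-b-n)^{-2} & \text{if } h>N/2.
\end{cases}
\end{equation}
When $N-b-n \leq N^{1/3}$ we use Lemma \ref{dilute} instead, with $\bar q=O(N^{-2/3})$. Up to errors $O(TN^{-2/3})$, the right-hand side of Eq.(\ref{increment}) is $\sum_{y=b+1}^{b+n}\log(2p(y))$, while Eq.(\ref{recover}) gives $\alpha(y)=-\log2$ and $n\mu(y)=-n\log(2p(y))$. In this range, therefore,
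\begin{equation} \label{step_edge}
|\Theta(b+n)-\Theta(b)| \leq CTN^{-2/3}.
\end{equation}

\medskip
\emph{Step 2: summation.} Any $h' \in [\lfloor h/2 \rfloor,h]$ can be reached from $\lfloor h/2 \rfloor-TL$ by at most $M$ increments with lengths in $[TL,2TL]$. By Eqs.(\ref{step}) and (\ref{step_edge}), $|\Theta(h)-\Theta(h')|$ is at most $(\log u)^Cu^{-7/3}$ if $h \leq N/2$, and at most $(\log N)^CN^{-1/3}$ if $h>N/2$. The second bound is $O(u^{-3/4})$, since $u \leq N^{3/7}$.

Define $\theta_N=\exp\Theta(\lfloor N/2 \rfloor)$. Summing the first bound over the dyadic scales between $h$ and $N/2$, or using the second bound once, we get
\begin{equation} \label{lambda_rho}
\lambda([-N,h])=\rho_N(h)\big(1+O(u^{-3/4})\big).
\end{equation}
To estimate $\theta_N$, take $h=\lceil u_0\sigma \rceil$. Then $M$ is bounded and $L \asymp \sigma$, so $\lambda([-N,h]) \asymp 1/\sigma$ by Lemmas \ref{apriori}(iii) and \ref{rate}. By Eq.(\ref{amplitudes}), $A(p(h)) \asymp 1/\sigma$ and $\sum_{y=1}^h\mu(y)=O(1)$. Hence $\theta_N \asymp \sigma^{-1/2}$.

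\medskip
\emph{Step 3: from $\lambda$ to $H_N$.} Write $I=[-N,h]$, $\lambda=\lambda(I)$ and $\Psi(\ell)=-\log\PP(H_N(\ell)<h)$. Since $\PP(H_N(\ell) \geq h) \geq U_\ell(I)$, Eq.(\ref{sandwich}) gives $\Psi(\ell) \geq \ell\lambda$.

For the upper bound, assume first that $\ell \leq M^4L$. Let $E_x$ be the event that a site of $[x+1,x+\ell] \times [h,N]$ is connected to row $-N$ within columns $[x+1-w,x+\ell+w]$. As in Lemma \ref{rate}, (G2) gives $\PP(H_N(\ell) \geq h) \leq \PP(E_0)+Ce^{-cM^2}$.

Let $R=M^8L$ and $J=(h-KL,h]$. Let $E$ be the event that $[1,R] \times J$ has two disjoint vertical crossings, or meets a cluster of the region $\{y \geq \min J\}$ of width at least $W$. By BK and Eq.(\ref{wide}), $\PP(E) \leq M^Ce^{-cK}\pi(J)$. Each $E_x$ with $w \leq x \leq R-\ell-w$ implies $\CV([1,R] \times I)$. Follow a path realizing $E_x$ from its upper end until it reaches row $\min J$: this piece contains a vertical crossing of $[1,R] \times J$. Outside $E$, all such pieces thus lie in one cluster of width less than $W$, and at most $\ell+W$ of these events $E_x$ occur. By Lemma \ref{apriori}(iv),
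$$(R-\ell-2w)\,\PP(E_0) \leq (\ell+W)V_R(I)+RM^Ce^{-cK}\pi(I).$$
Lemmas \ref{apriori}(iii) and \ref{rate} now give $\PP(H_N(\ell) \geq h) \leq (\ell+W)\lambda(1+O(M^{-3}))$. The right-hand side is at most $M^Ce^{-cK}$, so the same bound holds for $\Psi(\ell)$. By FKG, $\Psi$ is subadditive, and the bound extends to all $\ell$ by cutting $[1,\ell]$ into $\lceil \ell/(M^4L) \rceil$ pieces. Finally, $W/\ell \leq C(\log u)^4u^{-4/3}/t \leq C/(tu)$, and we conclude with Eq.(\ref{lambda_rho}).
\end{proof}

\subsubsection*{Highest point}

\begin{corollary} \label{gumbel}
Assume that $t_N=\ell_N/N^{4/7} \to \infty$ and $\log\ell_N=o(N)$. Let $h_N$ be the smallest integer $h \geq u_0N^{4/7}$ with $\ell_N\rho_N(h) \leq 1$. Then $h_N \sim N^{4/7}(\kappa^{-1}\log t_N)^{3/7}$, and for every real $x$,
$$\PP\Big(\frac{7\log t_N}{3h_N}\big(H_N(\ell_N)-h_N\big) \leq x\Big) \longrightarrow \exp(-e^{-x}).$$
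\end{corollary}

\begin{proof}
By Eq.(\ref{amplitudes}), $\log(\sigma\rho_N(u\sigma))=-(\kappa+o(1))u^{7/3}+O(\log u)$ when $u \geq u_0$ and $u\sigma=o(N)$. This gives the equivalent of $h_N$, and $\sigma \ll h_N \ll N$. The number $m_N=m(p(h_N))$ tends to $0$ and is equivalent to $7\log t_N/(3h_N)$, so that $1/m_N=o(h_N)$. For $j=O(1/m_N)$, Eq.(\ref{amplitudes}) thus gives $\rho_N(h_N+j)/\rho_N(h_N)=e^{-jm_N+o(1)}$. The case $j=-1$ shows that $\ell_N\rho_N(h_N) \to 1$. It remains to apply Theorem \ref{main} with $h=h_N+j$ and $jm_N \to x$.
\end{proof}

\section{Scaling limits}

\subsection{Existence} \label{existence}

Let $f_N$ be the front scaled by $\sigma=N^{4/7}$ in both directions. We use the space of curves of \cite{N3}. For a curve $f$ going from $x=-\infty$ to $x=+\infty$, let $f^{(n)}$ be its portion between the first visit to $\{x=-n\}$ and the last visit to $\{x=n\}$. A sequence converges if, for each integer $n \geq 1$, these portions converge uniformly up to reparametrization.

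\begin{theorem} \label{conv}
As $N \to \infty$, $f_N$ converges in law to a random curve $f$.
\end{theorem}

In view of (P4), we have to recover the curve from crossing events, including the order in which it visits its points. At criticality, this is possible by a theorem of Holden and Sun \cite{HS}, whose proof uses conformal invariance. For a constant near-critical parameter, Yao \cite{Y} obtains convergence through the monotone coupling of all parameters. We rely instead on a deterministic lemma.

Let $D=[-S,S] \times [-S',S']$ be a closed parallelogram in the plane, with $S$ and $S'$ integers, and let $z_\pm=(\pm S,0)$. A \emph{cut} is a simple polygonal arc with rational vertices that joins the two components of $\partial D \setminus \{z_-,z_+\}$ through the interior of $D$. For a cut $\Gamma$, let $D^+(\Gamma)$ be the component of $D \setminus \Gamma$ containing $z_+$.

Consider a curve $\gamma:[0,1] \to D$ from $z_-$ to $z_+$ that visits $z_+$ only at time $1$. For $s<1$, let $D_s$ be the component of $D \setminus \gamma[0,s]$ containing $z_+$. We say that $\gamma$ is \emph{progressive} if $\gamma(s,s']$ meets $D_s$ whenever $s<s'<1$. An \emph{entrance point} of $\gamma$ on a cut $\Gamma$ is a point $\gamma(t) \in \Gamma$ such that $\gamma[0,t] \cap D^+(\Gamma)=\emptyset$.

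\begin{lemma} \label{determ}
Two progressive curves $\gamma$ and $\gamma'$ that have a common entrance point on every cut are equal up to reparametrization.
\end{lemma}

\begin{proof}
Fix $s<1$, let $D_s$ refer to $\gamma$, and put $\tau(s)=\inf\{t:\gamma'(t) \in D_s\}$. Choose $s_j \downarrow s$ with $\gamma(s_j) \in D_s$. Any compact subset of $D_s$ lies in a compact connected subset of $D_s$ containing $z_+$, and a cut separates the latter from $\gamma[0,s]$. So there are cuts $\Gamma_j \subseteq D_s$ such that $\gamma(s_j) \in D^+(\Gamma_j)$, and such that each point of $D_s$ lies in $D^+(\Gamma_j)$ for $j$ large.

Let $\gamma(t_j)=\gamma'(t'_j)$ be a common entrance point on $\Gamma_j$, with $t_j$ and $t'_j$ as in the definition. Then $s<t_j<s_j$ and $t'_j \geq \tau(s)$. If $\gamma'(t) \in D_s$, then $t'_j<t$ for $j$ large. Hence $t'_j \to \tau(s)$, and $\gamma'(\tau(s))=\gamma(s)$.

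Setting $\tau(1)=1$, we get a non-decreasing map with $\gamma' \circ \tau=\gamma$. By symmetry, $\gamma \circ \tau'=\gamma'$ for a non-decreasing map $\tau'$. Thus $\zeta=\tau' \circ \tau$ satisfies $\gamma \circ \zeta=\gamma$. For any $s$, the iterates $\zeta^j(s)$ are monotone, so they converge. Moreover, $\zeta^j$ maps the interval between $s$ and $\zeta(s)$ into the interval between $\zeta^j(s)$ and $\zeta^{j+1}(s)$. By continuity, $\gamma$ is constant on the first interval. As $\gamma$ is progressive, this forces $\zeta(s)=s$. Likewise $\tau \circ \tau'$ is the identity, so $\tau$ is an increasing bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Consider the rescaled configuration in $D$, with black boundary conditions on the lower arc and white ones on the upper arc. Let $\gamma_N$ be the exploration path from $z_-$ to $z_+$. We first show that $\gamma_N$ converges in law.

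We use a theorem of Kemppainen and Smirnov \cite[Theorem 1.5]{KS}. Its hypothesis is that, given any initial piece of the curve, an unforced crossing of an annulus of large enough modulus has conditional probability at most $1/2$. Its conclusion is that the curves are tight, and that every subsequential limit a.s. visits its endpoint only at the final time and has strictly increasing hulls. (The theorem is stated after a conformal map to the disk. This makes no difference here, since the boundaries of the discrete domains converge uniformly to $\partial D$.) The hypothesis is checked as for critical percolation in \cite{KS}. An unforced crossing requires a monochromatic crossing of the annulus by unexplored sites, and (P1) holds in $D$ for both colors, uniformly in large $N$. So $(\gamma_N)$ is tight, and its subsequential limits are a.s. progressive.

Let $z_N(\Gamma)$ be the first point where $\gamma_N$ hits the cut $\Gamma$, and fix $z$ in the interior of $\Gamma$. Consider the polygon $D \setminus D^+(\Gamma)$. If $z_N(\Gamma)$ lies between $z$ and the upper end of $\Gamma$, the black sites along $\gamma_N$ join this part of $\Gamma$ to the lower arc of $\partial D$ in the polygon. Otherwise, the white sites along $\gamma_N$ join the other part of $\Gamma$ to the upper arc, and block such a crossing. Up to moving the boundary by a few lattice spacings, this is the crossing event of a polygonal quad. By (P4), the countable family $(z_N(\Gamma))_\Gamma$ converges in law.

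In any joint subsequential limit $(\gamma,(z(\Gamma))_\Gamma)$, each $z(\Gamma)$ is an entrance point of $\gamma$. Two such limits can be coupled so that their families $(z(\Gamma))_\Gamma$ agree, and then the curves agree by Lemma \ref{determ}. Hence $\gamma_N$ converges in law to a curve $\gamma_D$.

We return to the front. Fix $n \geq 1$ and $\epsilon>0$. Choose $S$ by (G2), and then $S'$ by Theorem \ref{main} and the symmetry between the colors, so that the following holds with probability at least $1-\epsilon$ for all large $N$.
\begin{itemize}
\item The interface is unique in each of the two sub-strips $n+2 \leq |x| \leq S-1$.
\item For $|x| \leq S$, the black cluster of the bottom stays below $y=S'-1$, and the white cluster of the top stays above $y=-S'+1$.
\end{itemize}
On this event, each of the two sub-strips contains a black path from the bottom and a white path from the top that end at adjacent sites. Both $f_N$ and $\gamma_N$ must cross the union of these paths, and can do so only along the edge between the two sites. Between these two edges the front stays away from $\partial D$, so $\gamma_N$ follows it. Thus $\gamma_N$ consists of a curve in $\{x \leq -n-1\}$, followed by $f_N^{(n+1)}$, followed by a curve in $\{x \geq n+1\}$.

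This property is preserved under uniform limits. So any subsequential limit $f$ of $(f_N)$ can be coupled with $\gamma_D$ in such a way that $f^{(n)}=\gamma_D^{(n)}$ with probability at least $1-\epsilon$. The law of $f^{(n)}$ therefore does not depend on the subsequence, and (G3) completes the proof.
\end{proof}

\subsection{Properties}

Because Theorem \ref{main} is uniform in $N$, it passes to the limit, where it takes an explicit form. Let $H(t)=\max\{y:(x,y) \in f,\ 0 \leq x \leq t\}$.

\begin{theorem} \label{tail}
The sequence $N^{2/7}\theta_N$ has a limit $\theta \in (0,\infty)$. With $c_0=\theta\sqrt{A_0}$, for all $t \geq 1$ and $u>u_0$,
\begin{equation} \label{tail_eq}
-\log\PP\big(H(t)<u\big)=c_0\,t\,u^{2/3}e^{-\kappa u^{7/3}}\big(1+O(u^{-3/4})\big).
\end{equation}
In particular, as $t \to \infty$,
$$\kappa H(t)^{7/3}-\log t-\tfrac27\log\log t-\log(c_0\kappa^{-2/7})$$
converges in law to a standard Gumbel variable.
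\end{theorem}

\begin{proof}
Take a subsequence along which $N^{2/7}\theta_N$ converges to some $\theta \in (0,\infty)$. For fixed $u$, Eq.(\ref{amplitudes}) gives
$$\sigma\rho_N(\lceil u\sigma \rceil) \longrightarrow \theta\sqrt{A_0}\,u^{2/3}e^{-\kappa u^{7/3}}.$$
Realize the convergence of Theorem \ref{conv} almost surely. For $\epsilon>0$, let $H'_N$ be defined like $H_N$, for the columns between $-\epsilon\sigma$ and $(t+\epsilon)\sigma$. Then
$$\limsup\sigma^{-1}H_N(\lfloor t\sigma \rfloor) \leq H(t) \leq \liminf\sigma^{-1}H'_N,$$
so that
$$\limsup\PP\big(H'_N<(u-\epsilon)\sigma\big) \leq \PP\big(H(t)<u\big) \leq \liminf\PP\big(H_N(\lfloor t\sigma \rfloor)<u\sigma\big).$$
Apply Theorem \ref{main} on both sides and let $\epsilon \to 0$. This proves Eq.(\ref{tail_eq}) with $c_0=\theta\sqrt{A_0}$. The left-hand side of Eq.(\ref{tail_eq}) does not depend on the subsequence, and letting $u \to \infty$ shows that $\theta$ does not either.

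Finally, if $\kappa u^{7/3}=\log t+\frac27\log\log t+\log(c_0\kappa^{-2/7})+x$, the right-hand side of Eq.(\ref{tail_eq}) tends to $e^{-x}$ as $t \to \infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCC} M. Campanino, J.T. Chayes, L. Chayes, Gaussian fluctuations of connectivities in the subcritical regime of percolation, \emph{Probab. Theory Related Fields} \textbf{88} (1991).

\bibitem{DM} L. D'Alimonte, I. Manolescu, Near-critical Ornstein--Zernike theory for the planar random-cluster model, arXiv:2510.13648.

\bibitem{DGLZ} H. Du, Y. Gao, X. Li, Z. Zhuang, Sharp asymptotics for arm probabilities in critical planar percolation, arXiv:2205.15901.

\bibitem{DC} H. Duminil-Copin, Limit of the Wulff crystal when approaching criticality for site percolation on the triangular lattice, arXiv:1305.6034.

\bibitem{GPS} C. Garban, G. Pete, O. Schramm, The scaling limits of near-critical and dynamical percolation, \emph{J. Eur. Math. Soc.} \textbf{20} (2018), arXiv:1305.5526.

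\bibitem{HS} N. Holden, X. Sun, Convergence of uniform triangulations under the Cardy embedding, \emph{Acta Math.} \textbf{230} (2023).

\bibitem{KS} A. Kemppainen, S. Smirnov, Random curves, scaling limits and Loewner evolutions, \emph{Ann. Probab.} \textbf{45} (2017).

\bibitem{Ke1} H. Kesten, The incipient infinite cluster in two-dimensional percolation, \emph{Probab. Theory Related Fields} \textbf{73} (1986).

\bibitem{Ke2} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} \textbf{109} (1987).

\bibitem{N1} P. Nolin, Critical exponents of planar gradient percolation, \emph{Ann. Probab.} \textbf{36} (2008).

\bibitem{N2} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} \textbf{13} (2008).

\bibitem{N3} P. Nolin, Inhomogeneity and universality: off-critical behavior of interfaces, arXiv:0907.1495.

\bibitem{SRG} B. Sapoval, M. Rosso, J.-F. Gouyet, The fractal nature of a diffusion front and the relation to percolation, \emph{J. Physique Lett.} \textbf{46} (1985).

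\bibitem{SS} O. Schramm, S. Smirnov, On the scaling limits of planar percolation (with an appendix by C. Garban), \emph{Ann. Probab.} \textbf{39} (2011).

\bibitem{Sm} S. Smirnov, Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{333} (2001).

\bibitem{SW} S. Smirnov, W. Werner, Critical exponents for two-dimensional percolation, \emph{Math. Res. Lett.} \textbf{8} (2001).

\bibitem{Y} C.-L. Yao, The loop-ensemble scaling limits of near-critical percolation in the plane, arXiv:2611.15209.

\end{thebibliography}

\end{document}
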